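# Exact critical exponents from reweighted convolutional network features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachtis, Aarts and Lucini estimated the critical point and exponents of the two-dimensional Ising model by reweighting the output of a neural network. We determine what such observables measure, for arbitrary network weights. In every dimension, a spatially pooled convolutional feature is an affine function of the magnetization, up to an error bounded by the energy fluctuations. In the two-dimensional critical window the coefficients can be chosen independently of temperature and lattice size, and the error is $O(L^{-7/8}\ln L)$. It follows that the fluctuations of the output scale with a network-dependent exponent, which need not be $\gamma/\nu$. We then construct an estimator from the hidden features. For every filter outside one hyperplane, we prove that it locates $\beta_c$ to order $1/L$ and gives $\nu=1$ and $\gamma/\nu=7/4$. With reweighting, it needs $O(\ln L)$ independent configurations per lattice size.

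## I. Introduction

Neural networks are now a common tool for mapping phase diagrams. A classifier trained on spin configurations can separate phases without being given an order parameter [1,2], and in the Ising model its decisions are often found to track the magnetization [1,3].

Bachtis, Aarts and Lucini [4] made this approach quantitative. They applied histogram reweighting [5] to the output of a convolutional neural network (CNN) and treated its fluctuations as a susceptibility. Fits for lattice sizes $L\le760$ gave $\beta_c=0.440749(68)$, $\nu=0.95(9)$ and $\gamma/\nu=1.78(4)$. Later numerical work carried the method to other models [6] and extracted $\nu$ from the width of the fluctuation peak [7].

On the analytical side, Kim and Kim [8] derived a scaling form for the output, assuming finite size scaling and a network that reads the magnetization. Optimal predictors have been computed [9], and learned indicators have been related to the Fisher information [10,11]. The expectation that local observables reduce to combinations of magnetization and energy is familiar as field mixing [12]. The closest rigorous result known to us is that of Gheissari, Hongler and Park [13], who found the asymptotic probabilities of local spin patterns in planar domains at the critical point. None of these works proves that a general CNN yields the true exponents.

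In this article we bound the difference between an arbitrary pooled feature and an affine function of the magnetization. The bound holds on finite lattices and across the temperatures that reweighting explores. Our main tool is a correlation inequality of Lebowitz [14]. We use the bound to find the scaling of the output fluctuations, and to replace the estimator of Ref. [4] by one that provably converges to the exact critical parameters. All results are analytical.

## II. Histogram Reweighting

We consider the zero-field Ising ferromagnet on a periodic lattice of volume $V=L^d$, with

$$E=-\sum_{\langle xy\rangle}\sigma_x\sigma_y,\qquad m=\frac1V\sum_x\sigma_x,\qquad \chi=V\langle m^2\rangle .$$

Note that $m$ is signed. We write $\sigma_B=\prod_{x\in B}\sigma_x$ and $G(x)=\langle\sigma_0\sigma_x\rangle$. From $N$ configurations sampled at $\beta_0$, reweighting estimates $\langle O\rangle_\beta$ by

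$$\widehat O(\beta)=\frac{\sum_{i=1}^N O_i\,e^{-(\beta-\beta_0)E_i}}{\sum_{i=1}^N e^{-(\beta-\beta_0)E_i}} .\tag{1}$$

A *filter* is any function $f$ of the spins in $Q=\{-r,\dots,r\}^d$, $r\ge1$, normalized so that $|f|\le1$. This includes any stack of convolutional layers whose receptive field fits in $Q$. With $f_x$ the translate of $f$ by $x$, we define the pooled feature $Y$ and its Fourier modes by

$$Y(k)=\frac1V\sum_x e^{ik\cdot x}f_x,\qquad Y=Y(0).\tag{2}$$

The network output is $P=F(Y_1,\dots,Y_n)$, where $F$ represents the remaining layers and has Lipschitz constant $\lambda$. Position-dependent weights, as used in Ref. [4], are treated in App. B. Following that work, the fluctuations of an observable are $\delta O=\beta V\operatorname{Var}O$.

Throughout, $\beta$ lies in a fixed compact interval $I\subset(0,\infty)$ with $\beta_c$ in its interior. For $d=2$ we set $\xi=1/|\beta-\beta_c|$. The *critical window* is $|\beta-\beta_c|\le A/L$, for an arbitrary fixed $A$.

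The symbol $|x|$ denotes the maximum-norm distance, $\|O\|^2=\langle|O|^2\rangle$, and $\asymp$ denotes equality up to bounded factors. Positive constants $K,\kappa$ may change between lines. They depend on $d,r,n,I$, and on $A$ in statements about the window. In Sec. III they do not depend on the network weights.

## III. Reduction of Machine Learning Output to the Magnetization

### A. Correlation inequalities

Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ have Boltzmann weights $\exp\sum_XJ_X\sigma_X$ and $\exp\sum_XJ'_X\sigma_X$, with $J_X\ge|J'_X|$. Put $D(O)=\langle O\rangle-\langle O\rangle'$. Lebowitz's inequality [14] states that, for all sets $S$ and $B$,

$$\big|\langle\sigma_S\rangle\langle\sigma_S\sigma_B\rangle'-\langle\sigma_S\rangle'\langle\sigma_S\sigma_B\rangle\big|\le D(\sigma_B).\tag{3}$$

Its proof uses Ginibre's duplicate variables [15]. Sample $\sigma$ and $\sigma'$ independently from the two measures and put $q_x=\sigma_x\sigma'_x$. Given $q$, the spins $\sigma$ have couplings $J_X+J'_Xq_X\ge0$. By Griffiths' first inequality, $\sigma_B(1-q_B)(1\pm q_S)$ has nonnegative mean, which is Eq. (3).

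Rearranging Eq. (3) gives

$$\langle\sigma_S\rangle D(\sigma_S\sigma_B)\le D(\sigma_B)+\langle\sigma_S\sigma_B\rangle D(\sigma_S).\tag{4}$$

Let $\varepsilon=\sum_{e\subset Q}\sigma_e$ be the sum of the nearest-neighbour bond variables in $Q$. If $B\subset Q$ has even size, then $\sigma_B$ is a product of these variables. When the unprimed bond couplings are at least $\min I$, each has $\langle\sigma_e\rangle\ge\tanh(\min I)$. Griffiths' second inequality and repeated use of Eq. (4) with $S=e$ then give

$$\langle\sigma_B\rangle\ge\kappa,\qquad 0\le D(\sigma_B)\le K D(\varepsilon).\tag{5}$$

Finally, let the two measures differ by an infinitesimal coupling on one set $X$. Then Eqs. (4) and (5) hold with $D(O)$ replaced by $\operatorname{Cov}(O,\sigma_X)$, and Eq. (3) becomes

$$\big|\langle\sigma_S\rangle\langle\sigma_S\sigma_B\sigma_X\rangle-\langle\sigma_S\sigma_X\rangle\langle\sigma_S\sigma_B\rangle\big|\le\operatorname{Cov}(\sigma_B,\sigma_X).\tag{6}$$

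### B. Arbitrary dimension

**Theorem 1.** *For every $d$, every $L>2r+1$, every $\beta\in I$ and every filter, with $b=\langle Ym\rangle/\langle m^2\rangle$,*

$$V\|Y-\langle Y\rangle-bm\|^2\le K\Big(\partial_\beta\ln\chi+\frac{\operatorname{Var}E}{V}\Big)\le K'\sqrt{\operatorname{Var}E}.\tag{7}$$

*Proof.* A filter is a linear combination of the monomials $\sigma_C$, $C\subset Q$, with coefficients of modulus at most one. By the triangle inequality it suffices to treat one monomial.

The sum $\sum_x\varepsilon_x$ is a constant multiple of $-E$. For $B$ of even size, the covariance form of Eq. (5), applied twice and once respectively, gives

$$\sum_x\operatorname{Cov}(\sigma_B,\sigma_{B+x})\le K\frac{\operatorname{Var}E}{V},\qquad \sum_{x,y}\operatorname{Cov}(\sigma_B,\sigma_x\sigma_y)\le K\partial_\beta\chi.\tag{8}$$

The first bound settles even monomials, for which $b=0$.

Now let $f=\sigma_C$ with $C$ of odd size, so that $\langle Y\rangle=0$. In Eq. (6) choose $\sigma_B=\sigma_C\sigma_0$, $\sigma_S=\sigma_0\sigma_y$ and $\sigma_X=\sigma_{C+x}\sigma_y$. This gives

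$$\langle\sigma_0\sigma_y\rangle\langle\sigma_C\sigma_{C+x}\rangle-\langle\sigma_0\sigma_{C+x}\rangle\langle\sigma_C\sigma_y\rangle\le\operatorname{Cov}(\sigma_B,\sigma_{C+x}\sigma_y).$$

Summed over $x$ and $y$, the left side equals

$$V^2\big(\langle m^2\rangle\langle Y^2\rangle-\langle Ym\rangle^2\big)=\chi V\|Y-bm\|^2 .$$

On the right side, write $\sigma_{C+x}\sigma_y=\sigma_{B+x}\,\sigma_x\sigma_y$. The covariance form of Eq. (4) gives

$$\langle\sigma_B\rangle\operatorname{Cov}(\sigma_B,\sigma_{C+x}\sigma_y)\le\operatorname{Cov}(\sigma_B,\sigma_x\sigma_y)+\langle\sigma_{C+x}\sigma_y\rangle\operatorname{Cov}(\sigma_B,\sigma_{B+x}).$$

By Griffiths' second inequality, $\langle\sigma_{C+x}\sigma_y\rangle\le G(x-y)/\langle\sigma_B\rangle$. Equations (5) and (8) therefore bound the summed right side by $K(\partial_\beta\chi+\chi\operatorname{Var}E/V)$. Dividing by $\chi$ proves the first inequality.

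For the second, Cauchy–Schwarz and $\langle m^4\rangle\le3\langle m^2\rangle^2$ give $\partial_\beta\ln\chi\le\sqrt{2\operatorname{Var}E}$. Also $\sqrt{\operatorname{Var}E}\le dV$. ∎

Under the usual finite size scaling hypothesis, the middle expression in Eq. (7) is $O(L^{1/\nu})$, while $\chi\asymp L^{\gamma/\nu}$. The error is then negligible on the scale of $m$ whenever $\gamma>1$, as expected for $d=3$. In two dimensions we obtain a stronger bound with no hypothesis.

### C. Two dimensions

From now on $d=2$, and we use the known estimates (A1)–(A5) of App. A. Let $\langle\cdot\rangle^\tau_{R,\beta}$ be the measure on the box $\Lambda_R=\{-R,\dots,R\}^2$ with boundary spins $\tau$. Let $a(f)$ be the critical infinite-volume mean of $f$, and let $m(k)$ be the Fourier mode (2) of the spins.

**Theorem 2.** *The limit*

$$c(f)=\lim_{R\to\infty}\frac{\langle f(\sigma)-f(-\sigma)\rangle^+_{R,\beta_c}}{2\langle\sigma_0\rangle^+_{R,\beta_c}}$$

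*exists. Throughout the critical window, for every filter and every lattice momentum $k\neq0$,*

$$\|Y-a-cm\|+\|Y(k)-c\,m(k)\|\le KL^{-7/8}\ln L.\tag{9}$$

*Consequently, with $H(s)=F(a_1+c_1s,\dots,a_n+c_ns)$,*

$$\|P-H(m)\|\le K\lambda L^{-7/8}\ln L.\tag{10}$$

For comparison, $\|m\|\asymp L^{-1/8}$. The filter given by a single bond shows, through (A5), that the right side of Eq. (9) cannot be reduced below order $L^{-1}\sqrt{\ln L}$.

*Proof.* Take any $\beta\in I$ and $R_0\le R\le\kappa_0\xi$, as in App. A.

*Step 1: the coefficient.* For $C\subset Q$ of odd size, put $c_R(\beta)=\langle\sigma_C\rangle^+_{R,\beta}/\langle\sigma_0\rangle^+_{R,\beta}$. Let $\beta_1\ge\beta_2$ both belong to $\{\beta,\beta_c\}$. Boundary spins act as fields, so Eq. (3) applies to $\langle\cdot\rangle^+_{R,\beta_1}$ and $\langle\cdot\rangle^\tau_{R,\beta_2}$ for every $\tau$. With $S=\{0\}$ and $\sigma_B=\sigma_C\sigma_0$, Eqs. (3), (5) and (A1) give

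$$\big|\langle\sigma_C-c_R(\beta_1)\sigma_0\rangle^\tau_{R,\beta_2}\big|\le KR^{1/8}\big(\langle\varepsilon\rangle^+_{R,\beta_1}-\langle\varepsilon\rangle^\tau_{R,\beta_2}\big).\tag{11}$$

Set $\beta_1=\beta_2=\beta_c$, and average $\tau$ over the plus measure on $\Lambda_{R'}$, where $R<R'\le2R$. By (A1) and (A2),

$$|c_{R'}(\beta_c)-c_R(\beta_c)|\le KR^{-3/4}\ln R.$$

This is summable over dyadic scales, so $c(\sigma_C)$ exists, and $c(f)$ exists by linearity. Taking $\tau=+$ in Eq. (11) gives the same bound for $|c_R(\beta)-c_R(\beta_c)|$. Hence

$$|c_R(\beta)-c(\sigma_C)|\le KR^{-3/4}\ln R.\tag{12}$$

*Step 2: the remainder in one box.* Suppose also that $R\le L/6$. Let $g=f-\langle f\rangle-c(f)\sigma_0$, where $\langle f\rangle$ is the periodic mean, and let $u=\langle\varepsilon\rangle^+_{R,\beta}+R^{-1}\ln R$. We claim that, for every $\tau$,

$$|\langle g\rangle^\tau_{R,\beta}|\le KR^{1/8}\langle u-\varepsilon\rangle^\tau_{R,\beta}.\tag{13}$$

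For odd monomials this follows from Eqs. (11) and (12), since $|\langle\sigma_0\rangle^\tau_{R,\beta}|\le\langle\sigma_0\rangle^+_{R,\beta}\le KR^{-1/8}$. For even monomials, compare both $\langle\sigma_B\rangle^\tau_{R,\beta}$ and its average $\langle\sigma_B\rangle$ with $\langle\sigma_B\rangle^+_{R,\beta}$, using Eqs. (5) and (A2). The general case follows by linearity.

*Step 3: two boxes.* If $R\le|x|/3$, the boxes around $0$ and $x$ are independent given the spins outside them. Applying Eq. (13) in both gives, for the remainders $g,g'$ of any two filters,

$$|\langle g_0g'_x\rangle|\le KR^{1/4}\langle(u-\varepsilon_0)(u-\varepsilon_x)\rangle\le KR^{1/4}\Big[\frac{\ln^2R}{R^2}+\operatorname{Cov}(\varepsilon_0,\varepsilon_x)\Big].\tag{14}$$

In the window we may take $R\asymp|x|$, except at a bounded number of sites. The covariances in Eq. (14) are nonnegative, and by (A5) they sum to at most $K\ln L$. Therefore

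$$\sum_x\sup_{f,f'}|\langle g_0g'_x\rangle|\le KL^{1/4}\ln^2L.\tag{15}$$

Dividing by $V$ and taking the square root proves Eq. (9), with $\langle f\rangle$ in place of $a$.

*Step 4: the mean.* Odd monomials have mean zero, both on the periodic lattice and in the critical infinite-volume state. For even monomials, compare both means with that in the plus box at $\max(\beta,\beta_c)$, with $R\asymp L$. Equations (5) and (A2) give $|\langle f\rangle-a|\le KL^{-1}\ln L$. This completes Eq. (9), and Eq. (10) follows from the Lipschitz property. ∎

## IV. Finite Size Scaling of Network Observables

In this section the weights are fixed, constants may depend on them, and $L$ is sufficiently large.

### A. Fluctuations of the output

Reference [4] fits the maxima of $\delta P$ to $L^{\gamma/\nu}$. Theorem 2 allows us to calculate the exponent of $\delta P$.

**Theorem 3.** *Suppose that $H(s)-H(0)=(h_\pm+o(1))|s|^p$ as $s\to0^\pm$, with $(h_+,h_-)\ne(0,0)$ and $1\le p<7$. Then, throughout the critical window,*

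$$\delta P\asymp L^{2-p/4}.\tag{16}$$

*Proof.* Let $Z=L^{1/8}m$. Each moment of $Z$ is uniformly bounded, by (A3) and the Gaussian inequality of App. A.

We first show that $|Z|$ does not concentrate. We have

$$\operatorname{Var}(m^2)=V^{-4}\sum_{x,y,z,w}\operatorname{Cov}(\sigma_x\sigma_y,\sigma_z\sigma_w),$$

and every term is nonnegative. Suppose that $|x-z|,|y-w|\le\eta L$ and $|x-y|\ge L/4$. For a small fixed $\eta$, Griffiths' inequality and (A3) bound the term below by

$$G(x-z)G(y-w)-G(x-y)G(z-w)\ge(\kappa\eta^{-1/2}-K)L^{-1/2}\ge L^{-1/2}.$$

These quadruples are a positive fraction of the total, so $\operatorname{Var}(Z^2)\ge\kappa$.

Every sequence $(L,\beta)$ in the window with $L\to\infty$ thus has a subsequence on which $Z$ converges in law to a symmetric variable $Z_*$, with $|Z_*|$ nonconstant. On this subsequence $L^{p/8}[H(m)-H(0)]$ converges to $h_{\operatorname{sgn}Z_*}|Z_*|^p$. Its moments converge too, since $|H(s)-H(0)|\le K|s|^p$ on $[-1,1]$.

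The limit is nonconstant. This follows from symmetry if $h_+\ne h_-$, and from the nonconstancy of $|Z_*|$ otherwise. Hence the standard deviation of $H(m)$ is of order $L^{-p/8}$, which dominates the error in Eq. (10) when $p<7$. ∎

For $p=1$ this proves the exponent $7/4$ within the window. A smooth even $H$ with $H''(0)\ne0$ gives $3/2$ instead. Classification accuracy cannot distinguish these cases. The logistic functions of $|m|^p-2^{-p}$ all make identical decisions, yet they realize every exponent in $(1/4,7/4]$.

Retraining at each size adds a further possibility. Suppose that the output takes the scaling form found in Ref. [8], $P=\Phi(L^{1/8}|m|)$, with $\Phi$ continuous, strictly monotone and valued in $[0,1]$. The same compactness argument gives $\operatorname{Var}P\ge\kappa$ at $\beta_c$. Since $\operatorname{Var}P\le1/4$ always, we obtain $\max_\beta\delta P\asymp L^2$.

The data tabulated in Ref. [4] also suggest caution. The logarithmic slope of $\delta P_{\max}$ is $1.89$ between $L=128$ and $256$, and $1.24$ between $L=512$ and $760$.

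### B. Fluctuations of the hidden features

We remove the dependence on $F$ by reweighting the pooled features. With $k_1=(2\pi/L,0)$, define

$$\rho(\beta)=1-\frac{\langle|Y(k_1)|^2\rangle}{\operatorname{Var}Y},\qquad \beta_c^Y(L)=\min\{\beta\in I:\rho(\beta)\ge\rho_0\}.\tag{17}$$

This applies finite size scaling at a fixed phenomenological coupling [16] to a learned feature. It uses neither the magnetization nor the spin-flip symmetry.

Let $\rho_m$ be the same ratio for $f=\sigma_0$, and put $\rho_*=\liminf_{L\to\infty}\rho_m(\beta_c-1/L)$. This constant does not depend on the network.

**Theorem 4.** *We have $\rho_*>0$. Let $0<\rho_0<\rho_*$, and let $f$ be any filter with $c(f)\ne0$. There is a constant $A_0$ such that*

$$\frac1L\le\beta_c-\beta_c^Y(L)\le\frac{A_0}L,\qquad \delta Y\big|_{\beta_c^Y(L)}\asymp L^{7/4}.\tag{18}$$

*Moreover, throughout the critical window,*

$$\Big|\frac{\delta Y}{\beta c^2\chi}-1\Big|+|\rho-\rho_m|\le KL^{-3/4}\ln L.\tag{19}$$

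*If instead $c(f)=0$, then $\delta Y\le KL^{1/4}\ln^2L$ in the window.*

*Proof.* By (A3), $\chi\asymp L^{7/4}$ in the window. Equation (19) and the last statement therefore follow from Eq. (9).

With $\Gamma(x)=\operatorname{Cov}(f_0,f_x)$, we can write

$$\rho=\frac{\sum_x(1-\cos k_1\!\cdot x)\,\Gamma(x)}{\sum_x\Gamma(x)}.\tag{20}$$

For $f=\sigma_0$ all terms are nonnegative. At $\beta_c-1/L$, the lower bound in (A3) makes the numerator at least $\kappa L^{7/4}$, so $\rho_*>0$. Equation (19) then gives $\rho(\beta_c-1/L)\ge(\rho_0+\rho_*)/2$. Thus $\beta_c^Y\le\beta_c-1/L$.

It remains to exclude crossings at higher temperatures. Let $\beta<\beta_c$ and $\xi\le L$, and put $M_Q=\sum_{y\in Q}\sigma_y$. The functions $M_Q\pm f$ are increasing, so the FKG and Griffiths inequalities give

$$|\Gamma(x)|\le\operatorname{Cov}(M_Q,M_{Q+x})\le KG(x).$$

The same bound holds for $|\langle g_0g_x\rangle|$. By (A4), the numerator of Eq. (20) is at most $K\xi^{15/4}/L^2$. We bound the denominator in two cases.

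*Case $\xi\ge L^{1/2}$.* Use Eq. (14) with $R\asymp\min(|x|,\xi)$ for $|x|\le\xi^{3/2}$, and (A4) at larger distances. Together with (A5), this gives

$$\sum_x|\langle g_0g_x\rangle|\le K\xi^{5/4}\ln^2L.$$

By (A3), $\chi\ge\kappa\xi^{7/4}$, so the remainder is negligible and the denominator is at least $c^2\chi/2$. Hence $\rho\le K(\xi/L)^2$.

*Case $\xi<L^{1/2}$.* The change in $\sum_xf_x$ caused by flipping one spin is a local function independent of $L$. It is not identically zero, since otherwise $Y$ would be constant, contrary to Eq. (19).

Condition on all spins except $\kappa V$ of them, at mutual distances greater than $2r$. The remaining spins are independent and contribute additively to $\sum_xf_x$. Every local pattern has probability at least $\kappa$, so each of these spins contributes at least $\kappa$ to the mean conditional variance. The denominator is therefore at least $\kappa$, and $\rho\le KL^{-1/8}$.

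For a large enough $A_0$, the two cases give $\rho\le\rho_0/2$ whenever $\beta\le\beta_c-A_0/L$. This proves the first part of Eq. (18). The second part follows from Eq. (19). ∎

The functional $c$ is linear and $c(\sigma_0)=1$, so the excluded filters form a hyperplane. The gap between the exponents $1/4$ and $7/4$ makes this exception detectable from the scaling of $\delta Y$. For several filters, one may sum the variances over the features. The same proof then applies if at least one $c_j$ is nonzero.

The estimator is also stable under the statistical errors of Eq. (1), as we prove in App. C.

**Theorem 5.** *In the setting of Eq. (18), let $\mathcal J$ be an interval in the critical window that contains $[\beta_c-A_0/L,\beta_c]$. Draw $N$ independent configurations at each point of a grid in $\mathcal J$ with spacing $1/(L\sqrt{\ln L})$, and reweight from the nearest grid point. For small $\eta>0$, with probability at least*

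$$1-\frac{K\sqrt{\ln L}}{N\eta^2},$$

*the estimates of $\langle P\rangle$, $\rho$ and $\ln\delta Y$ are accurate to $\eta$ on all of $\mathcal J$. If $2\eta<\min(\rho_0,\rho_*-\rho_0)$, the first estimated crossing in $\mathcal J$ and the estimated fluctuations there obey Eq. (18).*

The grid has $O(\sqrt{\ln L})$ points, so $O(\ln L)$ configurations suffice at fixed accuracy and confidence. The interval $\mathcal J$ can be centred on the estimate from size $L/2$, with half-width $2A_0/L$. Table I compares the results.

| | Ref. [4] | Theorems 4 and 5 |
|---|---|---|
| Observable | output of one architecture | any pooled feature with $c\neq0$ |
| Evidence | fit for $L\le760$ | proof for large $L$ |
| $\beta_c$ | $0.440749(68)$ | error of order $1/L$ |
| $\nu$ | $0.95(9)$ | exactly $1$ |
| $\gamma/\nu$ | $1.78(4)$ | exactly $7/4$ |

*Table I. Critical parameters obtained from reweighted network observables. The exponents in the last column are limits as $L\to\infty$.*

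## V. Conclusions

We have shown that, near the two-dimensional Ising transition, every pooled feature with a bounded receptive field reduces to an affine function of the magnetization, with a power-law error. The final layers can change the scaling of the output, so its fluctuations do not in general measure $\gamma/\nu$. The reweighted hidden features give $\beta_c$, $\nu$ and $\gamma/\nu$ exactly in the limit of large lattices. Their finite size corrections agree with those of the conventional order parameter up to $O(L^{-3/4}\ln L)$.

The results have limits. We have not evaluated the constants, including $\rho_*$, and our bounds worsen with the receptive field. Equation (18) guarantees convergence of the exponents only at rate $1/\ln L$. Training need not produce a filter with $c\ne0$, since a classifier can rely on the energy alone. Theorem 1 holds in three dimensions, but its consequence for exponents there assumes finite size scaling. Potts models and gauge theories are natural settings in which to seek similar reductions.

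## Appendix A: Ising Model

We use the Griffiths and FKG inequalities [17], and the Gaussian inequality $\langle m^{2j}\rangle\le(2j-1)!!\,\langle m^2\rangle^j$ [18]. The remaining inputs concern $d=2$.

The exact solution [19] gives a correlation length of order $\xi$. It also gives an energy density within $K\xi^{-1}\ln\xi$ of its critical value, for large $\xi$.

At $\beta_c$, the plus-boundary magnetization at the centre of $\Lambda_R$ is of order $R^{-1/8}$ [20]. The plus and free means of a central bond differ by $O(1/R)$ [21]. In the random-cluster representation, these two quantities are the one-arm probability and, up to a constant factor, the mixing rate. Duminil-Copin and Manolescu prove that both keep their critical order of magnitude at distances below the correlation length, where the crossing and mixing estimates also hold [22, Theorems 1.3, 1.4, 1.6(iii) and Sec. 2].

Hence there are constants $R_0>r+1$ and $\kappa_0>0$ such that, for $R_0\le R\le\kappa_0\xi$,

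$$\langle\sigma_0\rangle^+_{R,\beta}\asymp R^{-1/8},\tag{A1}$$

$$|\langle\varepsilon\rangle^+_{R,\beta}-a(\varepsilon)|+|\langle\varepsilon\rangle^{\rm free}_{R,\beta}-a(\varepsilon)|\le KR^{-1}\ln R.\tag{A2}$$

For (A2) we used that the plus and free means bracket the infinite-volume mean. They also bracket the periodic mean when $R\le L/6$, so it obeys the same bound.

On the periodic lattice, for $x\ne0$,

$$G(x)\le K|x|^{-1/4}\ \text{ in the window},\qquad G(x)\ge\kappa|x|^{-1/4}\ \text{ if }|x|\le\kappa\min(L,\xi).\tag{A3}$$

The upper bound follows from (A1) by imposing plus spins around two disjoint boxes. For the lower bound, use the free random-cluster measure on $\Lambda_{8|x|}$. An open circuit in $\Lambda_{4|x|}$ surrounds $\Lambda_{2|x|}$ with probability at least $\kappa$. Each of $0$ and $x$ is connected to the boundary of $\Lambda_{4|x|}$ with probability at least $\kappa|x|^{-1/8}$. These three events connect $0$ to $x$, and FKG gives the bound.

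For $\beta<\beta_c$, with $G_\infty$ the infinite-volume two-point function,

$$G(x)\le\sum_{v\in\mathbb Z^2}G_\infty(x+Lv),\qquad G_\infty(y)\le K(1+|y|)^{-1/4}e^{-\kappa|y|/\xi}.\tag{A4}$$

The first inequality is proved for every dimension in Ref. [23]. For the second, the transfer-matrix spectral representation gives $G_\infty(2j,0)\le e^{-\kappa j/\xi}G_\infty(j,0)$. The last factor is at most its critical value, which is $O(j^{-1/4})$. The monotonicity inequalities of Ref. [24] extend the bound to all $y$.

Finally, the maximum and the critical value of the specific heat on the periodic lattice grow logarithmically [25]:

$$\max_{\beta\in I}\operatorname{Var}E\asymp\operatorname{Var}_{\beta_c}E\asymp L^2\ln L.\tag{A5}$$

## Appendix B: CNN Architecture

The network of Ref. [4] applies a $2\times2$ convolution of stride two, an activation and $2\times2$ max-pooling before its dense layer. Each dense pre-activation is therefore a sum of functions of $4\times4$ blocks. Up to a bias and a scale factor, which can be absorbed into $F$, it equals $V^{-1}\sum_xf^{(x)}_x$. Here the filter $f^{(x)}$ depends on position, vanishes off the block grid and has $r=2$.

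Equation (15) is uniform over pairs of filters. In the window, this pre-activation is therefore within $KL^{-7/8}\ln L$, in the norm $\|\cdot\|$, of the weighted magnetization

$$\frac1V\sum_x\big[a(f^{(x)})+c(f^{(x)})\,\sigma_x\big].$$

Averaging the pre-activation over translations of the input gives exactly the pooled feature of the filter $\bar f=V^{-1}\sum_xf^{(x)}$. This filter can be read from the weights trained at one lattice size and then used at all sizes. Theorems 4 and 5 apply to it.

## Appendix C: Error Analysis

Statistical errors of reweighting were studied in Ref. [26]. Theorem 5 requires bounds that are uniform in $L$ and $\beta$. Averages below are taken at a grid point $\beta_0$.

We first bound the eighth moments, using a decomposition into boxes as in Ref. [27]. Since $M_Q\pm f$ are increasing,

$$|\langle f\rangle^\tau_{R,\beta_0}-\langle f\rangle^+_{R,\beta_0}|\le2\langle M_Q\rangle^+_{R,\beta_0}.$$

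By (A1), it follows that $|\langle f\rangle^\tau_{R,\beta_0}-\langle f\rangle|\le KR^{-1/8}$ for every $\tau$.

Given $x_1,\dots,x_8$, let $d_i$ be the distance from $x_i$ to the nearest other point. Surround $x_i$ by a box whose radius is a small fixed fraction of $d_i$, omitting boxes of radius below $R_0$. Conditional independence gives

$$\Big|\Big\langle\prod_{i=1}^8(f_{x_i}-\langle f\rangle)\Big\rangle\Big|\le K\prod_{i=1}^8(1+d_i)^{-1/8}\le K\sum_{i\ne j}\frac1{1+|x_i-x_j|}.$$

The average of the right side over positions is $O(1/L)$. Thus $U=L^{1/8}(Y-\langle Y\rangle)$ and $U_1=L^{1/8}Y(k_1)$ have bounded eighth moments. Each $O\in\{1,P,U,U^2,|U_1|^2\}$ then satisfies $\langle O^4\rangle\le K$.

Let $\Delta=1/(L\sqrt{\ln L})$ and $W=\Delta(E-\langle E\rangle)$. The function $\ln\langle e^{-sW}\rangle$ has zero value and slope at $s=0$. Its second derivative is $\Delta^2\operatorname{Var}_{\beta_0+s\Delta}E$, which is bounded for $|s|\le5$ by (A5). Hence $\langle e^{5|W|}\rangle\le K$.

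At $\beta=\beta_0+s\Delta$, Eq. (1) is a ratio of sample means with errors

$$T(s)=\frac1N\sum_iO_ie^{-sW_i}-\langle Oe^{-sW}\rangle .$$

By independence and Cauchy–Schwarz, $T(0)$ and $T'(s)$ have mean squares at most $K/N$ for $|s|\le1$. Since

$$\sup_{|s|\le1}|T(s)|\le|T(0)|+\int_{-1}^1|T'(s)|\,ds,$$

the same holds for this supremum. It therefore exceeds $\kappa\eta$ with probability at most $K/(N\eta^2)$.

The exact numerators are bounded, and the exact denominator is at least one by Jensen's inequality. In the window, $\operatorname{Var}_\beta U\ge\kappa$ by Eq. (19). Errors below $\kappa\eta$ thus change $\langle P\rangle$, $\rho$ and $\ln\delta Y$ by at most $\eta$. A union bound over the grid gives the stated probability.

The last assertion of Theorem 5 follows from the two margins found in the proof of Theorem 4: $\rho\le\rho_0/2$ for $\beta\le\beta_c-A_0/L$, and $\rho\ge(\rho_0+\rho_*)/2$ at $\beta_c-1/L$. ∎

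## References

[1] J. Carrasquilla and R. G. Melko, Nat. Phys. **13**, 431 (2017).

[2] E. P. L. van Nieuwenburg, Y.-H. Liu and S. D. Huber, Nat. Phys. **13**, 435 (2017).

[3] P. Suchsland and S. Wessel, Phys. Rev. B **97**, 174435 (2018).

[4] D. Bachtis, G. Aarts and B. Lucini, Phys. Rev. E **102**, 033303 (2020), arXiv:2004.14341.

[5] A. M. Ferrenberg and R. H. Swendsen, Phys. Rev. Lett. **61**, 2635 (1988).

[6] D. Bachtis, G. Aarts and B. Lucini, Phys. Rev. E **102**, 053306 (2020).

[7] V. Chertenkov, E. Burovski and L. Shchur, Phys. Rev. E **108**, L032102 (2023).

[8] D. Kim and D.-H. Kim, J. Stat. Mech. (2021) 023202.

[9] J. Arnold and F. Schäfer, Phys. Rev. X **12**, 031044 (2022).

[10] J. Arnold, N. Lörch, F. Holtorf and F. Schäfer, arXiv:2311.10710.

[11] G. Issa and R. Scalettar, arXiv:2610.34769.

[12] A. D. Bruce and N. B. Wilding, Phys. Rev. Lett. **68**, 193 (1992).

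[13] R. Gheissari, C. Hongler and S. C. Park, Commun. Math. Phys. **367**, 771 (2019).

[14] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[16] M. Hasenbusch, J. Phys. A **32**, 4851 (1999).

[17] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).

[18] C. M. Newman, Z. Wahrsch. Verw. Gebiete **33**, 75 (1975).

[19] L. Onsager, Phys. Rev. **65**, 117 (1944); B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973).

[20] H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

[21] C. Hongler and S. Smirnov, Acta Math. **211**, 191 (2013).

[22] H. Duminil-Copin and I. Manolescu, Forum Math. Pi **10**, e23 (2022), arXiv:2011.15090.

[23] Y. Liu, R. Panis and G. Slade, arXiv:2405.17353.

[24] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).

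[25] A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

[26] A. M. Ferrenberg, D. P. Landau and R. H. Swendsen, Phys. Rev. E **51**, 5092 (1995).

[27] F. Camia, C. Garban and C. M. Newman, Ann. Probab. **43**, 528 (2015).
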